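\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ed}{\mathcal E}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Sy}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The finite-maturity Heston put at zero variance:\\
smooth fit, a $C^\infty$ edge, and speed-dependent asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exercise boundary of the American put in the Heston model is a surface in maturity, stock and variance. It meets the plane of zero variance, where the pricing operator degenerates, along a curve. This curve was known to be Lipschitz. We prove that it is $C^\infty$ and that smooth fit in stock and maturity holds along it. We then find the exact asymptotics of the surface, of its slope, and of the delta of the option near the curve. They depend on the speed of the curve. When the Feller condition fails, the surface leaves the plane like a power whose exponent varies with maturity. The main tool is a boundary Harnack inequality of every H\"older order below one, which holds although the exercise region is a cusp of zero density.
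\end{abstract}

\section{Introduction}

Consider the Heston model
\[
dS=(r-q)S\,dt+S\sqrt Y\,dB^1,\qquad dY=\kappa(\theta-Y)\,dt+\sigma\sqrt Y\,dB^2,\qquad d\langle B^1,B^2\rangle=\rho\,dt .
\]
Throughout, as in \cite{KJO,JKO}, we assume $r>0$, $0\le q\le r$, $\kappa,\theta,\sigma,K>0$ and $|\rho|<1$. The Feller ratio $\nu=2\kappa\theta/\sigma^2$ is any positive number. The American put with remaining maturity $T>0$ has the price
\[
V(T,s,y)=\sup_{\tau\le T}\mathbb E_{s,y}\bigl[e^{-r\tau}(K-S_\tau)^+\bigr],\qquad s>0,\ y\ge0 .
\]
The exercise region is $\{s\le b(T,y)\}$. We write
\[
B(T)=b(T,0),\qquad d(T,y)=\log\frac{B(T)}{b(T,y)},
\]
and call the curve $\{s=B(T),\,y=0\}$ the \emph{edge} of the exercise surface.

\subsection*{Known results}

Lamberton and Terenzi \cite{LT} proved continuity and monotonicity of $V$ and a weak form of smooth fit. See also \cite{NC} for $\nu\ge1$, and \cite{DF} for weighted estimates in the elliptic problem.

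For the \emph{perpetual} put, Kim, Jeon and Oh \cite{KJO} found the equivalent of $d$ as $y\to0$. There are three laws, for $\nu>1$, $\nu=1$ and $\nu<1$. They left open the asymptotics of the slope, the H\"older regularity of the tangent for $\nu<1$, and the finite-maturity problem.

For finite maturity the best results are due to Jeon, Kim and Oh \cite{JKO}. They show that $b$ is smooth for $y>0$ and continuous up to $y=0$, that $B$ is locally Lipschitz, and that each slice $T=\mathrm{const}$ is a $C^1$ curve tangent to the axis. They also obtain $d/y\to\infty$ and upper bounds for $d$, for example $d\le Cy^{1/2}$ when $\nu>1$. They leave open three problems: the differentiability of $B$, the continuity of $V_s$ at the edge, and the exact equivalents of $d$. We solve all three.

\subsection*{New results}

\begin{theorem}[Regularity]\label{T1}
For every $\nu>0$ the following hold.
\begin{enumerate}
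\item[(a)] $V_s$ and $V_T$ exist and are continuous on $\{T>0,\,s>0,\,y\ge0\}$. In particular, $V_s=-1$ and $V_T=0$ on the edge.
\item[(b)] The exercise surface is $C^1$ up to the edge and tangent there to the plane $y=0$.
\item[(c)] $B\in C^\infty(0,\infty)$ and $B'<0$. Every derivative $\partial_T^kb$ is continuous up to $y=0$. For each $\eps>0$, $|\partial_T^kd|\le C_{k,\eps}\,d^{1-\eps}$ for small $y$, locally uniformly in $T$.
\end{enumerate}
\end{theorem}

The shape of the surface is governed by the drift of the stock \emph{relative to the moving edge}. Put
\begin{equation}\label{cT}
\Lambda=\frac{\sigma}{\sqrt{1-\rho^2}},\qquad
c=c(T)=\frac{2\bigl(r-q+B'(T)/B(T)\bigr)-\rho\nu\sigma}{\sigma\sqrt{1-\rho^2}} .
\end{equation}
For $\nu\ge1$ let $\chi=0$. For $\nu<1$ let $\chi=\chi(T)$ be the unique root in $(0,1-\nu)$ of
\begin{equation}\label{chi}
\sin\pi(\chi+\nu)=e^{\pi c}\sin\pi\chi .
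\end{equation}
Set $\mu=1+\chi/\nu$, $C_c=1+e^{\pi c}$, and
\[
J_c=\int_0^\pi e^{c\vartheta}\sin^{\nu-2}\vartheta\,d\vartheta\quad(\nu>1),\qquad
k_c=\lim_{\eps\to0}\Bigl\{\frac1{1+e^{-\pi c}}\int_\eps^{\pi-\eps}\frac{e^{-c\vartheta}}{\sin\vartheta}\,d\vartheta+\log\eps\Bigr\}.
\]

\begin{theorem}[Asymptotics]\label{T2}
There are continuous positive functions $A,\widetilde A$ of $T$ such that the following hold. All limits are locally uniform in $T>0$.
\begin{enumerate}
\item[(a)] As $y\to0$,
\[
d(T,y)\sim\begin{cases}
\Lambda^{-1}\,y\,\Bigl(\dfrac{\nu-1}{J_c}\log\dfrac1y\Bigr)^{1/(\nu-1)},&\nu>1,\\[8pt]
\Lambda^{-1}e^{1-k_c-1/C_c}\;y\,\exp\sqrt{\dfrac2{C_c}\log\dfrac1y},&\nu=1,\\[8pt]
A(T)\,y^{\nu/(\nu+\chi(T))},&\nu<1 .
\end{cases}
\]
\item[(b)] These equivalents can be differentiated in $y$: $\ \partial_yd\sim d/(\mu y)$.
\item[(c)] As $\delta\searrow0$,
\[
1+V_s(T,B(T)e^\delta,0)\sim\widetilde A(T)\times\begin{cases}
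(\log\frac1\delta)^{-1/(\nu-1)},&\nu>1,\\[2pt]
(\log\frac1\delta)^{1/2}\exp\bigl(-\sqrt{\tfrac2{C_c}\log\tfrac1\delta}\,\bigr),&\nu=1,\\[2pt]
\delta^{\chi(T)},&\nu<1 .
\end{cases}
\]
\item[(d)] Let $0<\alpha\le1$. Near the edge point of maturity $T$, the surface is $C^{1,\alpha}$ if $\alpha<\chi(T)/\nu$, and it is not $C^{1,\alpha}$ if $\alpha>\chi(T)/\nu$.
\end{enumerate}
\end{theorem}

Since $B'<0$, the drift $c(T)$ is always smaller than its perpetual value. It is not constant, because $B$ stays above the positive perpetual threshold. Thus for $\nu<1$ the exponent of \cite{KJO} is not the exponent at any finite maturity, and the true exponent changes with $T$. For $\nu\ge1$ the delta is continuous but not H\"older continuous. The proofs also apply to the perpetual put, with $B'=0$. There (b) answers the question of \cite{KJO} on the slope, and (d) answers the question on the tangent except at the borderline exponent. We do not treat $q>r$ or the limit $T\to0$, and we give no formula for $A(T)$.

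A homogeneity that depends on the speed also occurs in the obstacle problem for $\partial_t+\sqrt{-\Delta}$, where time and space scale alike, as they do here. For that problem Figalli, Ros-Oton and Serra \cite{FRS} proved that the free boundary is $C^{1,\alpha}$ near regular points.

\subsection*{Method}

Under blow-up at the edge, the exercise region collapses onto a half-plane. For $\nu\ge1$ the process never hits that half-plane, so the boundary condition is lost in the limit. We avoid this difficulty by using the premium $V-K+s$ itself as a barrier. This gives a boundary Harnack inequality that does not depend on the thickness of the exercise region (Section~\ref{S3}). As in \cite{AC}, it implies $B\in C^{1,\alpha}$. It also turns the time derivative into a drift.

In Section~\ref{S4} we classify the blow-ups of the delta at all scales. Section~\ref{S5} derives the asymptotics. There we adapt the vertical integration, the adjoint kernel and the integral computations of \cite{KJO}. In Section~\ref{S6} a Liouville theorem raises the boundary Harnack exponent to any number below one. Differentiating along the level sets of the premium, a variant of the hodograph method \cite{KN}, then gives $B\in C^\infty$.

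\section{Preliminaries and smooth fit}\label{S2}

We use the classical theory of uniformly parabolic equations \cite{Lie} freely. A function is called \emph{strong} if its time derivative and its spatial Hessian lie in $L^k_{\rm loc}(\{y>0\})$ for all $k<\infty$. We quote the following facts from \cite[Theorems 1.1 and 1.3, Proposition 2.1]{JKO}. Parts of them go back to \cite{LT}.
\begin{enumerate}
\item[(F1)] $V$ is continuous and $(K-s)^+\le V\le K$. It is nondecreasing in $T$ and $y$, and convex and nonincreasing in $s$. It is Lipschitz in $(T,s)$ on compact subsets of $\{T>0,s>0,y\ge0\}$.
\item[(F2)] $0<b<K$. The function $b$ is continuous for $y\ge0$, smooth for $y>0$, and nonincreasing in $y$. The function $B$ is locally Lipschitz.
\item[(F3)] In $\{y>0\}$, $V$ is $C^1$ and strong. In the continuation region it solves the pricing equation, satisfies $V_T>0$, and is smooth up to the free boundary.
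\end{enumerate}

Put $D=\sigma^2/2$, $r'=r/D$, $f=rK-qs$, and
\[
t=DT,\qquad x=\Lambda\log s-\frac{\rho y}{\sqrt{1-\rho^2}},\qquad w(t,x,y)=V-K+s .
\]
We write $p=(t,x,y)$. The symbols $\nabla,\Delta$ act in $(x,y)$, and $\partial^j$ denotes derivatives of order $j$ in $(t,x,y)$. Let $c_\infty$ be \eqref{cT} with $B'=0$, and define
\[
L_c=y\Delta+\nu\partial_y+c\,\partial_x-\partial_t,\qquad L=L_{c_\infty}.
\]
These operators are homogeneous of degree $-1$ under the dilations $p\mapsto Rp$. Direct substitution gives
\begin{equation}\label{weq}
(P-r')w=D^{-1}f\,\one_{\{w>0\}},\qquad P=L+y\,\mathbf b\cdot\nabla,
\end{equation}
with a constant vector $\mathbf b$. By (F1), $w$ is convex in $x$ and $0\le w\le\Lambda w_x$.

Topological notions are relative to the closed half-space $\{y\ge0\}$. We call $\{y=0\}$ the axis. Set $x_0(t)=\Lambda\log B$ and
\[
\Omega=\{w>0\},\quad \Gamma=\partial\Omega\cap\{y>0\},\quad \Ed=\{y=0,\,x=x_0(t)\},\quad \Sigma=\{y=0,\,x\le x_0(t)\}.
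\]
Thus $\Omega$ contains the axis points with $x>x_0(t)$, and $\partial\Omega=\Gamma\cup\Ed$. Let $Q_R(p)$ be the open cube with centre $p$ and half-side $R$, intersected with $\{y\ge0\}$.

All our claims are local. We work in a neighbourhood $\Nb$ of an arbitrary point of $\Ed$, which we may shrink finitely many times. Since $q\le r$ and $B<K$, we have $f>0$ on $\overline\Nb$. The letters $C$ and $c_0$ denote large and small positive constants that may change from line to line.

The first lemma is the quadratic barrier argument of Caffarelli \cite{Caf}. It needs no boundary condition on the axis.

\begin{lemma}\label{K}
Let $P=L+y\mathbf b\cdot\nabla$ with $\mathbf b$ bounded, and let $O\subset Q_R=Q_R(p_0)$ be open. Let $v\in C(\overline O)$ be strong and locally Lipschitz in $O$. There is $\gamma_0>0$, depending only on $L$ and on upper bounds for $R|\mathbf b|$ and $y_0/R$, with the following property. If, for some $m>0$,
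\[
Pv\le-m\ \text{ and }\ v\ge-\gamma_0mR\ \text{ in }O,\qquad v\ge0\ \text{ on }\partial O\cap Q_R,
\]
then $v\ge0$ in $O\cap Q_{R/2}$.
\end{lemma}

\begin{proof}
Scale to $R=m=1$, and suppose that $v(p_1)<0$ for some $p_1\in O\cap Q_{1/2}$. Fix $a$ with $\max(0,1-\nu)<a<1$, so that $Py^a\ge-C$. For small $\gamma_0$ and $\eps$, the function $\tilde v=v+4\gamma_0|p-p_1|^2-\eps y^a$ satisfies $P\tilde v\le-1/2$ in $O$ and $\tilde v\ge-C\eps$ on $\partial O$. For small $\eps$ its minimum is therefore attained in $O$. The maximum principle excludes a minimum with $y>0$. A minimum with $y=0$ is impossible because $v$ is Lipschitz there and $a<1$.
\end{proof}

\begin{lemma}\label{strip}
Let $P,O,v$ be as in the first two sentences of Lemma~\ref{K}, with $p_0$ on the axis, and let $\eps$ be small. Suppose that $Pv\ge-G$ and $v\le M_1$ in $O$, where $G\ge0$. Suppose also that $v\le M_0\le M_1$ on $\partial O\cap Q_R$ and on $O\cap\{y\ge\eps R\}$. Then
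\[
v\le M_0+C\eps(M_1-M_0+GR)\quad\text{in }O\cap Q_{R/2}.
\]
\end{lemma}

\begin{proof}
We may assume $m=(M_1-M_0)/(\gamma_0R)>0$. In $O\cap\{y<\eps R\}$ we have $Py\ge\nu/2$. Apply Lemma~\ref{K} there to $M_0-v+\frac2\nu(m+G)(\eps R-y)$.
\end{proof}

Estimates of the next type are well known \cite{DH,FP}. We include a proof for Lipschitz solutions.

\begin{lemma}\label{axis}
Let $\mathbf b$ be constant and let $Q_1$ be centred on the axis. Let $v$ be Lipschitz in $Q_1$, with $Pv=g\in C^\infty(\overline Q_1)$ for $y>0$. Then $v\in C^\infty(Q_1)$, and for each $j$ there is $j'$ with $\|v\|_{C^j(Q_{1/2})}\le C_j(\|v\|_\infty+\|g\|_{C^{j'}})$.
\end{lemma}

\begin{proof}
Consider a box $Q_R(t_0,x_1,0)\subset Q_1$. One of $\sup v-v$ and $v-\inf v$ is at least $\frac12\osc v$ at $(t_0-\frac34R,x_1,\frac12R)$. The interior Harnack inequality, followed by Lemma~\ref{strip}, gives
\[
\osc_{Q_{R/4}}v\le(1-c_0)\osc_{Q_R}v+CR\|g\|_\infty .
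\]
Together with interior estimates, this bounds a H\"older norm of $v$ by $C(\|v\|_\infty+\|g\|_\infty)$ on smaller boxes.

The operator commutes with translations in $(t,x)$. We mollify in these variables and apply the H\"older estimate repeatedly to difference quotients, as in \cite[Section 5.3]{CC}. This bounds all derivatives in $(t,x)$, uniformly in the mollification. Let $b_2$ be the second component of $\mathbf b$. The equation reads $yv_{yy}+(\nu+b_2y)v_y=\tilde g$, where $\tilde g$ involves only $g$ and such derivatives. Since $v_y$ is bounded,
\[
v_y(t,x,y)=\int_0^1s^{\nu-1}e^{b_2(s-1)y}\,\tilde g(t,x,sy)\,ds .
\]
Induction on the number of $y$-derivatives finishes the proof.
\end{proof}

\begin{lemma}\label{lip}
In $\Nb$, the function $w$ is Lipschitz, it is smooth in $\Omega$, and $0\le w_t\le Cw_x$.
\end{lemma}

\begin{proof}
We first argue as in \cite[Section 4]{KJO}. Start the process at $(s,0)$ and let $\tau=4y/(\kappa\theta)$ be small. We have $\mathbb EY_\tau=\theta(1-e^{-\kappa\tau})\ge2y$ and $\mathbb EY_\tau^2=(1+1/\nu)(\mathbb EY_\tau)^2$. So $\mathbb P(Y_\tau\ge y)\ge c_0$ by the Paley--Zygmund inequality. It\^o's isometry gives $\mathbb E|\log(S_\tau/s)|\le C\tau$. Like the payoff, $V$ is $K$-Lipschitz in $\log s$. The inequality $V(T+\tau,s,0)\ge e^{-r\tau}\mathbb EV(T,S_\tau,Y_\tau)$ and (F1) now give
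\[
c_0\bigl(V(T,s,y)-V(T,s,0)\bigr)\le\mathbb E\bigl[V(T,s,Y_\tau)-V(T,s,0)\bigr]\le Cy .
\]
Hence $w$ has oscillation $O(y)$ on $Q_{y/2}(p)$, and the interior gradient estimate bounds $w_y$. Smoothness in $\Omega$ follows from Lemma~\ref{axis}, applied to $e^{r't}w$.

For small $\delta,\eps>0$ put
\[
v=e^{r't}\bigl[e^{-\delta/\Lambda}w(t,x+\delta,y)-w(t+\eps\delta,x,y)\bigr],\qquad O=\{w(t+\eps\delta,x,y)>0\}.
\]
Since $e^{-\delta/\Lambda}f(x+\delta,y)-f(x,y)=-rK(1-e^{-\delta/\Lambda})$, we have $Pv\le-c_0\delta$ in $O$. Also $v\ge0$ on $\partial O$, and $v\ge-C\eps\delta$ because $w\le\Lambda w_x$. For a fixed small $\eps$, Lemma~\ref{K} gives $v\ge0$ in a fixed box. Let $\delta\to0$.
\end{proof}

\begin{proposition}\label{fit}
The derivatives $w_x$ and $w_t$ tend to $0$ at every point of $\Ed$. Moreover $w_t\ge c_0w_x$ in $\Nb$.
\end{proposition}

\begin{proof}
Let $z\in\Ed$, and suppose that $N_0=\limsup_{\Omega\ni p\to z}w_x(p)>0$. Choose $p_n\to z$ with $w_x(p_n)\to N_0$, and put $R_n=|p_n-z|$. Along a subsequence, $w(z+R_n\,\cdot)/R_n$ converges to a Lipschitz function $w_\infty\ge0$ on the half-space, with $u_\infty:=\partial_xw_\infty\le N_0$.

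By convexity, $w_x\to N_0$ also along $p_n+(0,MR_n,0)$. For large $M$ these points have distance at least $R_n$ from $\{w=0\}$, by (F2). Near their rescaled limit the convergence is smooth, by Lemma~\ref{axis} and interior estimates. So $u_\infty$ takes the value $N_0$ at a point near which it is a smooth solution of $Lu_\infty=0$. By Lemma~\ref{strip}, it takes this value at a point with $y>0$.

In $\{y>0\}$ the function $w_\infty$ is strong. Since $\one_{\{w>0\}}$ is nondecreasing in $x$, so is $Lw_\infty$. Thus $u_\infty$ is a continuous weak subsolution there. By the strong maximum principle, $u_\infty\equiv N_0$ at all earlier times. Then $w_\infty$ is negative for very negative $x$, a contradiction. The claim for $w_t$ follows from Lemma~\ref{lip}.

By (F3) and Lemma~\ref{strip}, $w_t>0$ in all of $\Omega$. The function $v=e^{r't}(Mw_t-\delta w_x-w)$ vanishes on $\partial\Omega$, and $Pv\le-c_0$ in $\Omega$ for small $\delta$. On $\{w\le\delta\}$ we have $v\ge-C\delta$. On $\{w\ge\delta\}$ we have $v\ge0$ if $M$ is large. Lemma~\ref{K} gives $v\ge0$.
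\end{proof}

Near the points of $\Sigma\setminus\Ed$ we have $w\equiv0$, by (F2). So Theorem~\ref{T1}(a) is proved.

\section{A boundary Harnack inequality}\label{S3}

We normalize the source by setting
\[
W=\kappa\theta\,w/f,\qquad u=W_x .
\]
The factor $1/f$ is positive, nondecreasing and convex in $x$. Hence $W$ is Lipschitz and convex in $x$, the function $u$ is continuous and vanishes on $\partial\Omega$, and
\begin{equation}\label{Weq}
W\le Cu,\qquad c_0u\le W_t\le Cu,\qquad LW=\nu\one_\Omega+F,\qquad F=y\,\mathbf b\cdot\nabla W+b_0W .
\end{equation}
From now on $\mathbf b$ and $b_0$ are smooth functions of $(x,y)$. The one-dimensional profile with contact height $h\ge0$ is
\[
\Phi_h(y)=\int_0^y\bigl(1-(h/s)^\nu\bigr)^+ds,\qquad L\Phi_h=\nu\one_{\{y>h\}} .
\]

\subsection{Estimates at the local scale}

\begin{lemma}\label{flat}
Let $(t_n,x_n,y_n)\in\Gamma$ tend to a point of $\Ed$, and put $W_n(p)=W((t_n,x_n,0)+y_np)/y_n$. Then, on compact sets, $W_n\to\Phi_1$, the free boundary of $W_n$ is a graph $y=h_n(t,x)$ with $h_n\to1$ in $C^\infty$, and all derivatives of $W_n$ are uniformly bounded in $\{W_n>0\}$.
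\end{lemma}

\begin{proof}
The $W_n$ are uniformly Lipschitz. Along a subsequence they converge, and $\nabla W_n$ converges locally uniformly in $\{y>0\}$. By Proposition~\ref{fit} the limit $W_\infty$ depends only on $y$. It is nondecreasing, vanishes at $y=1$, and solves $LW_\infty=\nu$ where it is positive. If $W_\infty$ vanishes on a box, Lemma~\ref{K} applied to $-W_n$ shows that $W_n$ vanishes on the half box for large $n$. This cannot happen around $(0,0,1)$. Thus $W_\infty=\Phi_1$, and the free boundaries converge to $\{y=1\}$.

Let $P_n$ be the rescaling of $L-y\mathbf b\cdot\nabla$. In $\{W_n>0\}\cap\{|y-1|<\frac12\}$, equation \eqref{Weq} gives $P_n\partial_xW_n=o(1)$ and
\[
P_n\partial_yW_n=-\Delta W_n+o(1)=-\nu(1-\Phi_1')/y+o(1)\le-c_0 .
\]
For each $M$ we have $\partial_yW_n-M\partial_xW_n\ge-o(1)$. By Lemma~\ref{K}, $\partial_yW_n\ge M\partial_xW_n$ near $y=1$ for large $n$. Since $0\le W_t\le Cu$, the free boundary is a graph $h_n$ whose Lipschitz constant in $(t,x)$ tends to zero.

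The rest is the uniformly parabolic theory of flat free boundaries. We use two results on bounded solutions $v_1,v_2$ that vanish on the lateral boundary.
\begin{itemize}
\item Suppose the domain is Lipschitz with small constant and the right sides are in $L^k$, $k>4$. Suppose $v_2>0$ is bounded below at an earlier interior point and has a small right side. Then $v_1/v_2$ satisfies a H\"older estimate \cite[Theorem 1.1]{TL}.
\item Suppose the domain is of parabolic class $C^\beta$, with $\beta>1$ not an integer. Suppose the coefficients and right sides are in $C^{\beta-1}$, and $v_2$ is at least $c_0$ times the distance to the boundary. Then $v_1/v_2$ satisfies a $C^\beta$ estimate \cite[Theorem 1.3]{Kuk}.
\end{itemize}
Take $v_2=\partial_yW_n$, and $v_1=\partial_xW_n$ or $\partial_tW_n$. On the free boundary the quotients are $-\partial_xh_n$ and $-\partial_th_n$. We apply the first result at a small fixed scale, with the first-order terms on the right side. This is allowed because $\nabla^2W_n$ is bounded in $L^k$ and $v_2\to\Phi_1'$. It bounds $h_n$ in $C^{1,\alpha}$. Boundary $C^{1,\alpha}$ estimates and $v_2\to\Phi_1'$ then give $v_2\ge c_0(y-h_n)$. The right sides $P_nv_i$ are smooth expressions in $W_n$ and its first derivatives. So the second result and Schauder estimates give uniform bounds of every order.
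\end{proof}

By Lemma~\ref{flat}, the normal to $\Gamma$ tends to the vertical at $\Ed$. Hence, in $\Nb$, $\Gamma$ is a graph $y=h(t,x)>0$ over $\{x<x_0(t)\}$, decreasing in $x$. Extended by zero, $h$ is $C^1$, with $\partial h=0$ on $\Ed$. This proves Theorem~\ref{T1}(b).

For $p\in\Omega\cup\Gamma$ define
\[
\ell(p)=\dist(p,\Sigma),\qquad \bar u(p)=\ell(p)+\sup\{u(p'):|p'-p|\le6\ell(p)\}.
\]
Then $y\le\ell$, $W\le C\ell$, and $\bar u\to0$ at $\Ed$. Let $B_p$ and $B_p'$ be the parts of $\Omega\cup\Gamma$ within distance $\ell(p)/2$ and $\ell(p)/4$ of $p$. On $\Gamma$ we have $\ell=y$. So after rescaling $B_p$ to unit size, $\Gamma$ is uniformly smooth and stays away from the axis. If $v$ is smooth in $\Omega\cup\Gamma$ and vanishes on $\Gamma$, Schauder estimates and Lemma~\ref{axis} give
\begin{equation}\label{loc}
\ell^j\sup_{B_p'}|\partial^jv|\le C_j\Bigl(\sup_{B_p}|v|+\sum_{i\le j'}\ell^{i+1}\sup_{B_p}|\partial^iLv|\Bigr),\qquad\ell=\ell(p).
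\end{equation}
The same estimate for the operator in \eqref{weq} gives the first of the bounds
\begin{equation}\label{sym}
|\partial^jW|+|\partial^jF|\le C_j\ell^{1-j},\qquad
|\partial^ju|+|\partial^jW_t|+|\partial^jLu|+|\partial^jLW_t|\le C_j\bar u\,\ell^{-j}.
\end{equation}
For the second, note that $Lu=F_x$ and $LW_t=F_t$. Apply \eqref{loc} to $u$ and $W_t$, and insert the result in the formulas for $F_x$ and $F_t$.

In particular $yW_{yy}+\nu W_y=\nu+O(\bar u)$ in $\Omega$. Multiplying by $y^{\nu-1}$ and integrating from $h=h(t,x)$, we get
\begin{equation}\label{vert}
W_y(t,x,y)=\Phi_h'(y)+O\Bigl(\sup_{h<s\le y}\bar u(t,x,s)\Bigr),\qquad y>h .
\end{equation}
Thus $W\ge c_0y$ for $y\ge\frac32h$. For $h\le y\le2h$, Lemma~\ref{flat} gives $W\asymp(y-h)^2/h$ and $|\nabla W|\le C(y-h)/h$. So $y|\nabla W|^2\le CW$ in $\Omega$. It follows that, for some $a_0\in(0,\frac12)$,
\begin{equation}\label{Wa}
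LW^{1-a}=(1-a)W^{-a}\Bigl(\nu+F-\frac{ay|\nabla W|^2}W\Bigr)\ge\frac\nu4W^{-a}\quad\text{in }\Omega,\qquad 0\le a\le a_0 .
\end{equation}

\subsection{Estimates at larger scales}

For $z\in\Sigma$ put $U(z,R)=u(z+(0,0,R))$. Call $Q_R(z)$ \emph{$\eps$-thin} if $h\le\eps R/2$ and $W\le y+\eps R$ on it. At $\Ed$ we have $\partial h,u,W_t\to0$ and $W_y\le1+o(1)$. So for given $\eps$, if $\Nb$ and $R_0$ are small, every box with $z\in\Sigma\cap\Nb$ and $4h(z)/\eps\le R\le R_0$ is $\eps$-thin.

\begin{lemma}\label{carl}
For $z\in\Sigma\cap\Nb$ and $2h(z)\le R\le R_0$,
\[
c_0R\le U(z,R)\asymp U(z,2R)\asymp\sup_{Q_R(z)}u .
\]
In an $\eps$-thin box, $u\asymp U(z,R)$ on $\{y\ge\eps R\}$, with constants depending on $\eps$.
\end{lemma}

\begin{proof}
Let $p$ satisfy $y\ge2h$ and $y>0$. On $Q_{y/8}(p)$ we have $u\ge c_0W\ge c_0y$, and hence $Lu-y\mathbf b\cdot\nabla u=O(u)$. So $u$ satisfies the parabolic Harnack inequality there at scale $y$. From $0\le W_t\le Mu$ we get, for $\tau>0$,
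\[
\int_x^{x+\tau}u(t+\tau,x',y)\,dx'\le\int_x^{x+(2M+1)\tau}u(t-\tau,x',y)\,dx'.
\]
Take $\tau=c_0y$. Then some value of $u$ at time $t+\tau$ is at most $2M+1$ times some value at time $t-\tau$. Two applications of the Harnack inequality give $\sup u\le C\inf u$ on $Q_{\tau/2}(p)$. Chains of such cubes prove all the claims except the upper bound for $M(R):=\sup_{Q_R(z)}u$.

Since $|Lu|\le C$ and $R\le CU(z,R)$, Lemma~\ref{strip} gives
\[
M(R/2)\le C_\eps U(z,R)+C\eps M(R)\qquad\text{for }4h(z)/\eps\le R\le R_0 .
\]
Also $U(z,R)\le CU(z,R/2)$, with $C$ independent of $\eps$. For a fixed small $\eps$, the ratio $m(R)=M(R)/U(z,R)$ therefore satisfies $m(R/2)\le C+\frac12m(R)$. It is bounded for $R\asymp R_0$, hence for all $R\ge4h(z)/\eps$. The remaining radii follow from the monotonicity of $M$.
\end{proof}

If $z\in\Sigma$ is nearest to $p\in\Omega\cup\Gamma$, then $h(z)\le2\ell(p)$, and so $\bar u(p)\asymp U(z,4\ell(p))$. Thus $\bar u\le C\bar u(p)$ on $B_p$, and $\bar u\le CU(z,R)$ in the boxes of Lemma~\ref{carl}.

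The next lemma has the form used by De Silva and Savin \cite{DS}. Because $W$ is available as a barrier, it needs no density assumption on the contact set.

\begin{lemma}\label{comp}
There are $\eps_0,\delta_0>0$ with the following property. Rescale an $\eps_0$-thin box $Q_R(z)$ to $Q_1$, replacing $W$ by $W(z+R\,\cdot)/R$. Let $0\le a\le a_0$. Let $v$ be smooth in $\Omega\cap Q_1$ and continuous on its closure, with
\[
Lv\le\delta_0W^{-a}\ \text{ and }\ v\ge-\delta_0\ \text{ in }\Omega,\qquad v\ge0\ \text{ on }\partial\Omega,\qquad v\ge1\ \text{ on }\{y\ge\eps_0\}.
\]
Then $v\ge0$ in $\Omega\cap Q_{1/2}$.
\end{lemma}

\begin{proof}
Put $\tilde v=v-\frac12W^{1-a}$. Since $W\le2$, \eqref{Wa} gives $L\tilde v\le-\nu/32$ if $\delta_0\le\nu/16$. We have $\tilde v\ge0$ on $\partial\Omega$ and on $\{y\ge\eps_0\}$. Elsewhere $\tilde v\ge-\delta_0-\sqrt{\eps_0}$. Apply Lemma~\ref{K}.
\end{proof}

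\begin{corollary}\label{BH}
Let $z\in\Sigma\cap\Nb$, $8h(z)/\eps_0\le R\le R_0$ and $0\le a\le a_0$. Let $v$ vanish continuously on $\partial\Omega$ and satisfy $|Lv|\le G\bar u\,\ell^{-a}$ in $\Omega\cap Q_R(z)$. Then $\phi=v/u$ satisfies
\begin{align}
\sup_{Q_{R/2}}|\phi|&\le C\Bigl(\frac{\sup_{Q_R}|v|}{U(z,R)}+GR^{1-a}\Bigr),\label{BH1}\\
\osc_{Q_{R/4}}\phi&\le(1-c_0)\osc_{Q_R}\phi+C\Bigl(G+\sup_{Q_R}|\phi|\Bigr)R^{1-a}.\label{BH2}
\end{align}
\end{corollary}

\begin{proof}
Rescale to $Q_1$ and divide $u,v$ by $U(z,R)$. Then $u\le C$, $u\ge c_0$ on $\{y\ge\eps_0\}$, $|Lu|\le CR$, and $|Lv|\le CGR^{1-a}\ell^{-a}\le CGR^{1-a}W^{-a}$.

For \eqref{BH1}, apply Lemma~\ref{comp} to $Mu\pm\delta v/(\sup|v|+GR^{1-a})$. Here $M$ is large, $\delta$ is small, and then $R_0$ is small.

For \eqref{BH2}, let $\omega=\osc_{Q_1}\phi$. We may assume that $\omega$ is a large multiple of $(G+\sup|\phi|)R^{1-a}$. The functions $v-u\inf\phi$ and $u\sup\phi-v$ are nonnegative. One of them, say $v_1$, is at least $c_0\omega$ at $(-\frac34,0,\frac12)$. By the interior Harnack inequality, $v_1\ge c_1\omega$ on $Q_{1/2}\cap\{y\ge\eps_0/2\}$ for some $c_1>0$. Apply Lemma~\ref{comp} in $Q_{1/2}$ to $2v_1/(c_1\omega)-\delta u$ with $\delta$ small. This gives $v_1\ge c_0\omega u$ in $Q_{1/4}$.
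\end{proof}

Let $(\varrho,\vartheta)$ be the polar coordinates of $(x-x_0(t),y)$.

\begin{proposition}\label{C1a}
For some $\alpha_0>0$, $x_0\in C^{1,\alpha_0}$, $x_0'<0$, and $|W_t+x_0'(t)u|\le C\varrho^{\alpha_0}u$ in $\Nb$.
\end{proposition}

\begin{proof}
Iterate \eqref{BH2} for $v=W_t$ at points $z\in\Ed$, with $a=0$. Then $W_t/u$ has a limit $\lambda(z)\ge c_0$ at $z$, and $|W_t/u-\lambda(z)|\le CR^{\alpha_0}$ in $Q_R(z)$. In particular $\lambda$ is H\"older continuous. In $Q_R(z)$ the function $W$ is monotone, in opposite senses, along the two directions $(1,-\lambda(z)\pm CR^{\alpha_0},0)$. Hence $x_0'=-\lambda$.
\end{proof}

The number \eqref{cT} is now defined, and it equals $c(t)=c_\infty+x_0'(t)$. In the variable $x-x_0(t)$, the operator $L$ becomes $L_{c(t)}$.

\section{Blow-ups and a Liouville theorem}\label{S4}

For constant $c$, the function $\psi_0=-\nu\log\varrho+c\vartheta$ is harmonic in the plane, and
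\begin{equation}\label{psi}
L_c\psi_0=-y|\nabla\psi_0|^2=-(\nu^2+c^2)\,y/\varrho^2 .
\end{equation}
In particular $L_c(\varrho^{-\nu}e^{c\vartheta})=0$.

\begin{lemma}\label{Theta}
In $\Nb\setminus\Ed$ there is a function $\Theta\asymp\varrho^{-a_1}$, with $a_1>0$, such that $L\Theta\le0$.
\end{lemma}

\begin{proof}
Freeze $c$ at the centre of $\Nb$ and put $\psi=\psi_0-\eps y/\varrho$. We have $L_c(y/\varrho)=\nu/\varrho+O(y/\varrho^2)$. By \eqref{psi}, $L_c\psi\le-\eps\nu/\varrho$ for small $\eps$. Since $c(t)$ is continuous, $L_{c(t)}\psi\le-\eps\nu/(2\varrho)$ in $\Nb$. Also $y|\nabla\psi|^2\le C/\varrho$. Take $\Theta=e^{\delta\psi}$ with $\delta$ small.
\end{proof}

By adding $\eps\Theta$ in Lemma~\ref{K} and letting $\eps\to0$, we see that Lemma~\ref{comp} and Corollary~\ref{BH} need no boundary condition on $\Ed$ when $v$ is bounded.

\begin{lemma}\label{slit}
Let $\nu<1$, and let $\chi$ be given by \eqref{chi}. There is a continuous function $u_*(x,y)$, homogeneous of degree $\chi$, that vanishes on $\{y=0,x\le0\}$ and is a smooth positive solution of $L_cu_*=0$ on the rest of the closed half-plane. It satisfies $|\partial_xu_*|\le C\varrho^{\chi-1}$. On $\{x\le0,\varrho>0\}$ the function $y^{\nu-1}u_*$ is continuous and positive.
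\end{lemma}

\begin{proof}
By \eqref{psi} with $2-\nu$ in place of $\nu$, the function $\Pi=y^{1-\nu}\varrho^{\nu-2}e^{c\vartheta}$ solves $L_c\Pi=0$. The integral $I_0=\int_\R\Pi(x,y)\,dx$ is finite and independent of $y$. Put
\[
u_*(x,y)=I_0^{-1}\int_0^\infty\Pi(x-s,y)\,s^\chi\,ds .
\]
This converges because $\chi<1-\nu$, and its boundary values are $x_+^\chi$. All claims follow from this formula and homogeneity, once we know smoothness at the positive axis.

Let $\mathrm B$ be the beta function. As $y\to0$, the quantity $I_0y^{\nu-1}(u_*(1,y)-1)$ tends to
\begin{multline*}
\int_{-\infty}^1(1-s)^{\nu-2}(s_+^\chi-1)\,ds+e^{\pi c}\int_1^\infty(s-1)^{\nu-2}(s^\chi-1)\,ds\\
=\frac\chi{1-\nu}\bigl[e^{\pi c}\,\mathrm B(1-\nu-\chi,\nu)-\mathrm B(\chi,\nu)\bigr].
\end{multline*}
This vanishes by \eqref{chi} and the reflection formula. By homogeneity, $u_*(1,\cdot)$ solves an ordinary differential equation with a regular singular point at $0$ and exponents $0$ and $1-\nu$. We have shown that the component $y^{1-\nu}$ is absent. So $u_*(1,\cdot)$ is analytic at $0$.
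\end{proof}

We use three \emph{models}, each defined for all $t\in\R$.
\begin{center}
\begin{tabular}{lllll}
&parameters&domain $\Omega_*$&boundary $\Gamma_*$&$u_*$\\\hline
(I)&$h_*>0$, or $h_*=0$ and $\nu<1$&$\{y>h_*\}$&$\{y=h_*\}$&$\int_{h_*}^ys^{-\nu}ds$\\
(II)&$h_*=0$, $\nu\ge1$&$\{y>0\}$&$\emptyset$&$1$\\
(III)&$h_*=0$, $\nu<1$&$\{y>0\}\cup\{x>0\}$&$\{y=0,x<0\}$&Lemma~\ref{slit}
\end{tabular}
\end{center}
A \emph{model solution} is a smooth solution of $L_cv=0$ in $\Omega_*$ that is bounded on bounded sets and tends to $0$ on $\Gamma_*$. The rest of $\partial\Omega_*$ can be ignored in Lemma~\ref{K}. Indeed, we can add a small multiple of the supersolution $\log(R/y)$ in (II), or of $\Theta$ in (III).

Consider boxes $Q_R(0)$ with $R\ge Ch_*$. Lemma~\ref{comp} holds there with $W=\Phi_{h_*}$ and $a=0$, and $u_*$ satisfies the two-sided bounds of Lemma~\ref{carl}. The proof of Corollary~\ref{BH} therefore gives, for model solutions,
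\begin{equation}\label{BHm}
\sup_{Q_{R/2}}\frac v{u_*}\le C\,\frac{\sup_{Q_R}v^+}{u_*(0,R)},\qquad
\osc_{Q_{R/4}}\frac v{u_*}\le(1-c_0)\osc_{Q_R}\frac v{u_*}.
\end{equation}
The first inequality needs only $v\le0$ on $\Gamma_*$.

\begin{lemma}[Liouville theorem]\label{liou}
Let $v=u_*\phi$ be a model solution. If $|\phi(p)-\phi(p')|\le C(1+|p-p'|)^\alpha$ for some $\alpha<1$ and all $p,p'\in\Omega_*$, then $\phi$ is constant.
\end{lemma}

\begin{proof}
If $\phi$ is bounded, let $R\to\infty$ in the second inequality of \eqref{BHm}. In general, let $\mathbf e$ be a translation that preserves the model. Then $\phi(\cdot+\mathbf e)-\phi$ is bounded, hence constant, hence zero because $\alpha<1$. In (I) and (II) it follows that $v=v(y)$ solves $yv''+\nu v'=0$. The boundary condition, or boundedness in (II), makes $v$ a multiple of $u_*$.

In (III) it follows that $\phi$ is independent of $t$. By \eqref{BHm}, $\phi$ has a limit at the origin, which we may take to be $0$. For $s>0$ write $\delta_sv=v(x+s,y)-v(x,y)$, and put $\omega(s)=\sup_{0<x\le s}|\phi(x,0)|$. The functions $\delta_sv$ and $\delta_su_*$ solve the equation in $\Omega_*$, and
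\[
|\delta_sv|\le\omega(s)\,\delta_su_*\quad\text{on }\Gamma_* .
\]
Both are $o(\varrho^\chi)$ at infinity. For $\delta_su_*$ this follows from Lemma~\ref{slit}. Since $\delta_s\phi$ is bounded, we have $|\delta_sv|\le C\varrho^{\chi-1+\alpha}+Cu_*$. In the sector $\vartheta>\pi-\eps$ this is at most $(C\eps^{1-\nu}+o(1))\varrho^\chi$. Outside the sector, gradient estimates give $|\delta_sv|\le C_\eps\varrho^{\chi+\alpha-1}$.

Apply the first inequality of \eqref{BHm} to $\pm\delta_sv-\omega(s)\delta_su_*$ and let $R\to\infty$. Then $|\delta_sv|\le\omega(s)\delta_su_*$ in all of $\Omega_*$. Dividing by $s$ and letting $s\to0$ gives $v_x=0$. So $v=v(y)$ is smooth at $0$, vanishes there, and solves $yv''+\nu v'=0$. Hence $v=0$.
\end{proof}

Let $z_n\in\Sigma$ tend to a point of $\Ed$ with time coordinate $t_\infty$, and let $R_n\to0$ with $R_n\ge2h(z_n)$. We call $(z_n,R_n)$ a \emph{blow-up sequence} in either of two cases:
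\begin{itemize}
\item $z_n\in\Ed$. Its model is (II) or (III), according to $\nu$.
\item $\dist(z_n,\Ed)/R_n\to\infty$ and $h(z_n)/R_n\to h_*$. Its model is (I) or (II).
\end{itemize}
Put $c=c(t_\infty)$ and $X_n(t,x,y)=z_n+R_n(t,\,x+x_0'(t_\infty)t,\,y)$. This map transforms $R_nL$ into $L_c$. Since $h$ and $x_0$ are $C^1$, the sets $X_n^{-1}(\overline\Omega)$ converge to $\overline\Omega_*$.

\begin{proposition}\label{blow}
Along a blow-up sequence, $u_n=u\circ X_n/U(z_n,R_n)$ converges to $u_*/u_*(0,1)$. The convergence is smooth on compact sets away from the limit of $X_n^{-1}(\Sigma)$, and up to the free boundary when $h_*>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{carl} and \eqref{sym}, $u_n$ is locally bounded and $L_cu_n=O(R_n)$. A subsequence converges in the stated sense to a solution $u_\infty$. If $h_*>0$, it vanishes on $\Gamma_*$. If $h_*=0$ and $\nu<1$, put $a=(1-\nu)/2$, so that $L_cy^a\le-c_0$ on bounded sets. Lemma~\ref{K} gives $u_n\le Cy^a$ near each point of $\Gamma_*$. Thus $u_\infty$ is a model solution in all cases.

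It also inherits the two-sided bounds of Lemma~\ref{carl} in large boxes. So the first inequality of \eqref{BHm} holds for $u_*/u_\infty$ as well as for $u_\infty/u_*$. Hence $\sup(u_\infty/u_*)\le C\inf(u_\infty/u_*)$ on $Q_{R/2}$ for all large $R$. The quotient is bounded, and Lemma~\ref{liou} makes it constant.
\end{proof}

Suppose that $p_n\in\Omega\cup\Gamma$ and $\ell(p_n)\le CR_n\to0$. After passing to a subsequence and multiplying $R_n$ by a constant, there is a blow-up sequence $(z_n,R_n)$ with $|z_n-p_n|\le CR_n$. Taking $R_n\asymp\ell(p_n)$, Proposition~\ref{blow} gives, by contradiction, the Hopf-type bound
\begin{equation}\label{hopf}
u\ge c_0\,\bar u\,\min\{1,\dist(\cdot,\Gamma)/\ell\}\quad\text{in }\Omega\cap\Nb .
\end{equation}

\section{Sharp asymptotics}\label{S5}

Fix $t$, omit it from the notation, and translate so that $x_0(t)=0$. For $\delta>0$ write
\[
h(\delta)\ \text{for}\ h(t,-\delta),\qquad \eta(\delta)=h(\delta)/\delta,\qquad N(\delta)=u(\delta,0).
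\]
We know that $\eta\to0$. Proposition~\ref{blow} gives $u(\delta x,\delta y)/N(\delta)\to u_*(x,y)$, with $u_*$ from model (II) or (III). So $N$ is regularly varying with index $\chi$, that is, $N(\delta s)/N(\delta)\to s^\chi$. Also $\bar u\le CN(\delta)$ on $\{\varrho\le3\delta\}$.

Blow-up sequences allow the time to vary, and $u_*$ depends continuously on $c$. So these limits are locally uniform in $t$. The same is then true of the Potter bounds \cite[Theorem 1.5.6]{BGT}, and of every limit and error term in this section.

\begin{lemma}\label{RV}
As $\delta\to0$,
\begin{equation}\label{Nh}
N\sim\frac{\nu}{\nu-1}\,\eta\quad(\nu>1),\qquad N\sim\eta\log\frac1\eta\quad(\nu=1),\qquad N\sim A_0\,\eta^\nu\quad(\nu<1),
\end{equation}
where $A_0>0$ depends continuously on $t$. Hence $h$ is regularly varying with index $\mu$. Moreover $\delta h'(\delta)/h(\delta)\to\mu$.
\end{lemma}

\begin{proof}
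For $y\ge h$ put $\Psi(h,y)=y-\Phi_h(y)=h+h^\nu\int_h^ys^{-\nu}ds$. Integrate \eqref{vert} over $0<y<\eps\delta$ on the lines $x=0$ and $x=-\delta$, and subtract. This gives
\[
\Psi(h(\delta),\eps\delta)=\delta N(\delta)\Bigl[\int_{-1}^0u_*(x,\eps)\,dx+O(\eps)+o(1)\Bigr]\qquad(\delta\to0).
\]
In the three cases the left side is equivalent to $\frac\nu{\nu-1}h$, to $h\log\frac1\eta$, and to $h^\nu(\eps\delta)^{1-\nu}/(1-\nu)$. The integral equals $1$ if $\nu\ge1$. If $\nu<1$, its product with $\eps^{\nu-1}$ has a finite positive limit as $\eps\to0$, by Lemma~\ref{slit} and the majorant $C|x|^{\chi+\nu-1}$. Letting $\delta\to0$ and then $\eps\to0$ proves \eqref{Nh}.

Now write $h=h(\delta)$ and $I=\int_1^2s^{-\nu}ds$. By \eqref{vert}, the convex functions $s\mapsto W(-\delta s,2h)/h$ converge to $2-\Psi(s^\mu,2)$ near $s=1$. Their derivatives converge too, so
\[
\delta\,u(-\delta,2h)/h\to\mu\nu I .
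\]
Proposition~\ref{blow} with model (I) gives $u(-\delta,2h)\sim Ih\,u_y(-\delta,h)$. Differentiating $W_y(-\delta,h(\delta))=0$ gives $u_y=h'W_{yy}$ on $\Gamma$, and $hW_{yy}\to\nu$ by Lemma~\ref{flat}. So $u(-\delta,2h)\sim\nu Ih'$, and the last claim follows.
\end{proof}

Following \cite{KJO}, put $G(x,y)=\varrho^{-\nu}e^{-c\vartheta}$ and $E=e^{-\pi c}$.

\begin{lemma}\label{AE}
There are $\gamma\in(\chi,1)$ and $\tau_0>0$ such that, as $\delta\searrow0$,
\begin{equation}\label{ae}
\int_0^{\tau_0}\!\!\int_0^{h(\tau)}\bigl[G(\delta-\tau,y)-G(-\tau,y)-\delta\,G_x(-\tau,y)\bigr]y^{\nu-1}dy\,d\tau=O(\delta^{1+\gamma}).
\end{equation}
\end{lemma}

\begin{proof}
At the fixed time, the function $Z=y-W$ is Lipschitz, is $C^{1,1}$ for $y>0$, and solves
\[
\operatorname{div}(y^\nu\nabla Z)+cy^{\nu-1}Z_x=y^{\nu-1}\bigl(\nu\one_{\{W=0\}}-\mathcal R\bigr),\qquad\mathcal R=F+W_t+x_0'u .
\]
By Proposition~\ref{C1a}, $|\mathcal R|\le C(\varrho+\varrho^{\alpha_0}N(\varrho))\le C\varrho^\gamma$ for some $\gamma\in(\chi,1)$. By \eqref{psi}, $G$ solves the adjoint equation.

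Let $\zeta$ be a cutoff equal to $1$ near the origin, and let $|\delta|$ be small. Apply Green's formula to $Z$ and $\zeta G(x+\delta,y)$ outside a small half-disc about $(-\delta,0)$. The axis contributes nothing, because of the factor $y^\nu$. By homogeneity, the contribution of the semicircle tends to a constant multiple of $Z(-\delta,0)$. The terms with derivatives of $\zeta$ are smooth in $\delta$.

The integral $\int\zeta G(x+\delta,y)\,\mathcal R\,y^{\nu-1}$ is an affine function of $\delta$ plus $O(|\delta|^{1+\gamma})$. To see this, subtract from $G(x+\delta,y)$ its first-order Taylor polynomial in $\delta$. The region $\varrho<2|\delta|$ contributes $O(|\delta|^{1+\gamma})$ by scaling. The rest contributes at most $C\delta^2\int_{2|\delta|}^1\varrho^{\gamma-2}d\varrho$.

We have $Z(-\delta,0)=0$ for $\delta\ge0$, and $Z(-\delta,0)=o(\delta)$ for $\delta<0$ by smooth fit. So for some number $m_1$,
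\[
\mathcal Q(\delta):=\int_0^{\tau_0}\!\!\int_0^{h(\tau)}G(\delta-\tau,y)\,y^{\nu-1}dy\,d\tau
=\mathcal Q(0)+m_1\delta+\begin{cases}O(\delta^{1+\gamma}),&\delta>0,\\o(\delta),&\delta<0.\end{cases}
\]
For $\delta\le0$ and small $\tau_0$, we have $G_x(\delta-\tau,y)\asymp(\tau-\delta)^{-\nu-1}$ on the domain of integration. By Fatou's lemma, $G_x(-\tau,y)y^{\nu-1}$ is integrable there. By dominated convergence its integral is $m_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)--(c)]
At the point of $\Gamma$ with $y=h(\delta)$ we have $\delta=\Lambda d+\rho y/\sqrt{1-\rho^2}\sim\Lambda d$. So (b) follows from Lemma~\ref{RV}. Part (c) follows from \eqref{Nh} and the equivalents for $\eta$ below, because $s(1+V_s)=\Lambda w_x\sim\Lambda fu/(\kappa\theta)$ on the axis. It remains to prove (a).

For $\nu\ge1$ the function $\eta$ is slowly varying, so $\delta^{1+\gamma}=o(h)$. Also $G_x(-\tau,y)=\nu E\tau^{-\nu-1}(1+O(y/\tau))$. We can therefore write \eqref{ae} as
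\begin{equation}\label{ae2}
E\delta\int_0^\delta\eta^\nu\bigl(1+O(\eta)\bigr)\frac{d\tau}\tau=\mathcal B+o(h).
\end{equation}
Here $\mathcal B$ is the left side of \eqref{ae} with the term $\delta G_x$ kept only for $\tau>\delta$. Put $\mathcal I(\delta)=\int_0^\delta\eta^\nu\,d\tau/\tau$ and $S=\log(1/\delta)$, so that $d\mathcal I/dS=-\eta^\nu$.

\medskip\noindent\emph{The case $\nu>1$.}
For $\tau>2\delta$ the bracket in \eqref{ae} is $O(\delta^2\tau^{-\nu-2})$. By the Potter bounds, this range contributes $O(\delta\eta^\nu)=o(h)$ to $\mathcal B$. So do the two subtracted terms for $\tau<2\delta$. In the remaining term put $\tau=\delta-hx$ and replace $y$ by $hy$. The rescaled heights are bounded and tend to $1$, and $y^{\nu-1}\int_\R G(x,y)\,dx=EJ_c$. Dominated convergence gives $\mathcal B\sim EJ_ch$.

Hence $\mathcal I\sim J_c\eta$, and $d(\mathcal I^{1-\nu})/dS\to(\nu-1)J_c^{-\nu}$. Integration gives
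\[
\eta^{1-\nu}\sim(\nu-1)S/J_c .
\]
Since $\delta=y/\eta$ and $S\sim\log(1/y)$, the first formula follows.

\medskip\noindent\emph{The case $\nu=1$.}
Put $H=\log(1/\eta(\delta))$. The substitution $x=y\cot\vartheta$ and the definition of $k_c$ give
\[
\mathcal B_0:=\int_0^{2\delta}\!\!\int_0^{h(\delta)}G(\delta-\tau,y)\,dy\,d\tau=h\int_0^1\!\!\int_{-1/\eta}^{1/\eta}G\,dx\,dy=(1+E)\,h\,\bigl(H+1+k_c+o(1)\bigr).
\]
In $\mathcal B-\mathcal B_0$ put $\tau=\delta s$. By Lemma~\ref{RV}, $h(\delta s)/h(\delta)\to s$, and $|h(\delta s)/h(\delta)-1|\le C|s-1|$ for $s\le2$. After division by $h$, the integrand is at most $Cs^{-1/2}$ for $s<2$ and $Cs^{-3/2}$ for $s>2$. Therefore
\[
\frac{\mathcal B-\mathcal B_0}h\to\int_0^\infty\Bigl[(s-\one_{s<2})\,G(1-s,0)-E-\frac Es\one_{s>1}\Bigr]ds=-(1+E).
\]
Now \eqref{ae2} first gives $\mathcal I\sim C_c\eta H$. So $\eta\le\mathcal I$ near $0$, and $\int_0^\delta\eta^2d\tau/\tau\le\mathcal I^2=o(\eta)$. Using \eqref{ae2} again,
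\[
\mathcal I=C_ce^{-H}\bigl(H+k_c+o(1)\bigr).
\]
Let $\hat H$ be the large solution of $\mathcal I=C_ce^{-\hat H}(\hat H+k_c)$. Then $\hat H-H=o(1/H)$, and
\[
C_c(\hat H+k_c-1)\frac{d\hat H}{dS}=e^{\hat H-H}=1+o(1/H).
\]
Integration gives first $H\sim\sqrt{2S/C_c}$, and then $\frac12C_c(\hat H+k_c-1)^2=S+o(\sqrt S)$. Thus
\[
H=\sqrt{2S/C_c}+1-k_c+o(1).
\]
Since $\log(1/y)=S+H$, we have $\sqrt{2S/C_c}=\sqrt{(2/C_c)\log(1/y)}-1/C_c+o(1)$. With $\delta=ye^H$ this is the second formula.

\medskip\noindent\emph{The case $\nu<1$.}
Decrease $\gamma$ so that $\chi<\gamma<\chi/\nu$. Then $\eta(\tau)\le C\tau^\gamma$. We replace $G(x,y)$ by $G(x,0)$ in \eqref{ae}. The difference $\tilde G$ satisfies $|\partial_x^j\tilde G|\le Cy|x|^{-\nu-1-j}$ and $\int_\R|\tilde G|\,dx=Cy^{1-\nu}$. So the error is at most
\[
Ch(2\delta)+C\delta\int_0^{2\delta}\eta^{\nu+1}\frac{d\tau}\tau+C\delta^2\int_{2\delta}^{\tau_0}\eta^{\nu+1}\frac{d\tau}{\tau^2}\le C\delta^{1+\gamma}.
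\]
Put $\beta=\nu+\chi$ and $m(\tau)=h(\tau)^\nu\tau^{-\beta}\one_{\tau<\tau_0}$. This function is slowly varying. We obtain
\begin{equation}\label{conv}
\int_0^\infty s^\beta\mathcal K(s)\,m(\delta s)\,ds=O(\delta^{\gamma-\chi}),\qquad\mathcal K(s)=G(1-s,0)-Es^{-\nu}-\nu Es^{-\nu-1}.
\end{equation}
The subtracted terms in $\mathcal K$ are the first two terms of the expansion of $G(1-s,0)$ at infinity. For $\nu<z<\nu+1$, analytic continuation of the beta integral therefore gives
\begin{align*}
\mathcal M(z):=\int_0^\infty s^z\mathcal K(s)\,ds&=\mathrm B(z+1,1-\nu)+E\,\mathrm B(\nu-z-1,1-\nu)\\
&=\mathrm B(z+1,1-\nu)\Bigl(1-\frac{E\sin\pi z}{\sin\pi(z-\nu)}\Bigr).
\end{align*}
By \eqref{chi}, $\mathcal M(\beta)=0$. The quotient of sines equals $\cos\pi\nu+\sin\pi\nu\cot\pi(z-\nu)$, so $\mathcal M'(\beta)\ne0$.

Hence $\mathcal K_1(s)=\int_0^s\tau^\beta\mathcal K(\tau)\,d\tau$ is $O(\min\{s^\chi,s^{\chi-1}\})$, and $\int_0^\infty\mathcal K_1\,ds/s=-\mathcal M'(\beta)$. By slow variation,
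\[
\mathcal J(\delta):=\int_0^\infty\mathcal K_1(\tau/\delta)\,m(\tau)\frac{d\tau}\tau\sim-\mathcal M'(\beta)\,m(\delta).
\]
The left side of \eqref{conv} is $-\delta\mathcal J'(\delta)$. So $\mathcal J(\delta)=\mathcal J(0+)+O(\delta^{\gamma-\chi})$. The limit is not zero, since a slowly varying function cannot decay like a power. Thus $m(\delta)$ has a finite positive limit. It is continuous in $t$ because the convergence is locally uniform. Solving $y^\nu=m(\delta)\delta^\beta$ for $\delta$ gives the third formula.
\end{proof}

\section{Smoothness of the edge}\label{S6}

Let $\Sy$ be the set of functions $\phi$, smooth in $(\Omega\cup\Gamma)\cap\Nb$, such that
\[
|\partial^j\phi|\le C_{j,\eps}\,\ell^{-j-\eps}\qquad\text{for all }j\ge0\text{ and }\eps>0,
\]
with constants that are uniform on compact subsets of $\Nb$. Define $\bar u\Sy$ in the same way, with an extra factor $\bar u$ on the right. Then $\Sy$ is an algebra, and $\bar u\Sy\subset\Sy$ is stable under multiplication by $\Sy$. Both classes are preserved by $y\partial$. By \eqref{sym}, the functions $W$, $y\nabla W$, $u$, $W_t$, $Lu$ and $LW_t$ lie in $\bar u\Sy$.

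\begin{proposition}\label{sharp}
Let $v\in\Sy$ vanish on $\Gamma$, with $Lv\in\bar u\Sy$. Then $\phi=v/u$ extends to a function in $C^\alpha_{\rm loc}(\overline\Omega\cap\Nb)$ for every $\alpha<1$, and $\partial\phi\in\Sy$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\phi$ is bounded.} Let $\zeta\in C_c^\infty(\Nb)$. The function
\begin{equation}\label{cut}
L(\zeta v)=\zeta Lv+vL\zeta+2y\nabla\zeta\cdot\nabla v
\end{equation}
lies in $\Sy$, so it is $O(W^{-a_0})$. By Lemma~\ref{RV}, $\ell$ is bounded below in $\Omega$ by a power of $\varrho$. Hence $v=o(\Theta)$ at $\Ed$. We may assume $W<1$ in $\Nb$. For large $M$ and every $\eps>0$, the functions
\[
M(1-W^{1-a_0})+\eps\Theta\pm\zeta v
\]
are strict supersolutions in $\Omega$, by \eqref{Wa}. They are positive on $\Gamma$, near $\Ed$, and outside the support of $\zeta$. As in Lemma~\ref{K}, they have no negative minimum. Letting $\eps\to0$, we see that $v$ is locally bounded.

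Now \eqref{BH1} bounds $\phi$ near $\Ed$, and \eqref{hopf} bounds it elsewhere. By \eqref{loc}, $v\in\bar u\Sy$. Then \eqref{cut} lies in $\bar u\Sy$, so we may assume that $v$ has compact support in $\Nb$.

\smallskip
\emph{Step 2: a small H\"older exponent at all scales.} Apply \eqref{loc} to $v-\phi(p)u$ and divide by $u$, using \eqref{sym} and \eqref{hopf}. For $j\ge1$ and $0<\eps\le a_0$ we get
\begin{equation}\label{locphi}
\ell^j\sup_{B_p'}|\partial^j\phi|\le C_j\osc_{B_p}\phi+C_{j,\eps}\,\ell^{1-\eps},\qquad\ell=\ell(p).
\end{equation}
Use this at radii below $c_0\ell(p)$. At radii above $C\ell(p)$, iterate \eqref{BH2} with $a=\eps$ about a point of $\Sigma$ nearest to $p$. For some $\alpha_1>0$ this yields
\begin{equation}\label{equi}
\osc_{Q_{R'}(p)}\phi\le C_\eps\Bigl(\frac{R'}R\Bigr)^{\alpha_1}\Bigl(\osc_{Q_R(p)}\phi+R^{1-\eps}\Bigr),\qquad 0<R'<R\le R_0 .
\end{equation}

\smallskip
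\emph{Step 3: blow-up.} We use the method of \cite{Sim,Ser}. Fix $\alpha<1$, take $\eps\le1-\alpha$, and define
\[
\omega(\delta)=\sup_{p,p'\in\Omega}\frac{|\phi(p)-\phi(p')|}{\max\{|p-p'|,\delta\}^\alpha}<\infty .
\]
Suppose that $\omega_n=\omega(\delta_n)\to\infty$. Choose $p_n,p_n'$ with
\[
|\phi(p_n)-\phi(p_n')|\ge\tfrac12\omega_nR_n^\alpha,\qquad R_n=\max\{|p_n-p_n'|,\delta_n\}.
\]
Then $R_n\to0$, because $\phi$ is bounded. If $\ell(p_n)/R_n\to\infty$ along a subsequence, \eqref{locphi} bounds the left side by $C\omega_n\ell(p_n)^{\alpha-1}R_n=o(\omega_nR_n^\alpha)$. This is impossible, so $\ell(p_n)\le CR_n$.

Take a blow-up sequence $(z_n,MR_n)$ with $|z_n-p_n|\le CR_n$, and put
\[
\phi_n=\frac{\phi\circ X_n-\phi(p_n)}{\omega_nR_n^\alpha}.
\]
By the definition of $\omega_n$, $|\phi_n(p)-\phi_n(p')|\le C(1+|p-p'|)^\alpha$. By \eqref{equi}, the $\phi_n$ are locally equicontinuous up to the boundary. A subsequence therefore converges to a \emph{nonconstant} continuous function $\phi_\infty$ on $\overline\Omega_*$. On compact subsets of $\Omega_*$,
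\[
L_c(u_n\phi_n)=O(R_n^{1-\eps-\alpha}/\omega_n)\to0 .
\]
By Proposition~\ref{blow}, $u_*\phi_\infty$ is a model solution. This contradicts Lemma~\ref{liou}.

Hence $\omega$ is bounded and $\phi\in C^\alpha$. Since $\alpha<1$ is arbitrary, \eqref{locphi} gives $\partial\phi\in\Sy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(c)]
Put
\[
\lambda_1=W_t/u,\qquad\lambda_{k+1}=(\partial_t-\lambda_1\partial_x)\lambda_k .
\]
These functions are smooth in $\Omega\cup\Gamma$. We claim that, for every $k$,
\begin{equation}\label{ind}
\lambda_k\in C^\alpha_{\rm loc}(\overline\Omega\cap\Nb)\ \text{ for all }\alpha<1,\qquad\partial\lambda_k\in\Sy .
\end{equation}
For $k=1$ this is Proposition~\ref{sharp} with $v=W_t$. Suppose that it holds for all indices below $k$. Then $\lambda_1,\dots,\lambda_k\in\Sy$. By Proposition~\ref{sharp}, it suffices to show that $L(u\lambda_k)\in\bar u\Sy$.

Near any point of $\Omega$, and for small $\tau$, define $\xi=\xi_\tau(t,x,y)$ by
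\[
W(t+\tau,x+\xi,y)=W(t,x,y).
\]
This is possible because $u>0$. Then $\xi_0=0$ and $\partial_\tau^j\xi|_{\tau=0}=-\lambda_j$. Let a hat denote composition with the map $(t,x,y)\mapsto(t+\tau,x+\xi,y)$. The chain rule gives $\hat u=u/(1+\xi_x)$, $\nabla W=\widehat{\nabla W}+\hat u\nabla\xi$, and
\[
LW=\widehat{LW}+\hat u\,L\xi+2y\nabla\hat u\cdot\nabla\xi-\frac{y\,\partial_x\hat u}{1+\xi_x}|\nabla\xi|^2 .
\]
We multiply by $1+\xi_x$ and use $LW-\widehat{LW}=F-\hat F$. The result is the exact identity
\begin{multline}\label{hodo}
L(u\xi)=\xi\,Lu+\partial_x\Bigl(\frac{yu|\nabla\xi|^2}{1+\xi_x}\Bigr)+yu\,\hat{\mathbf b}\cdot\nabla\xi\\
+(1+\xi_x)\bigl[y(\mathbf b-\hat{\mathbf b})\cdot\nabla W+(b_0-\hat b_0)W\bigr].
\end{multline}
Differentiate $k$ times in $\tau$ at $\tau=0$. The left side becomes $-L(u\lambda_k)$. The four terms on the right give the following.
\begin{itemize}
\item The first gives $-\lambda_kLu\in\bar u\Sy$.
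\item The second is at least quadratic in $\nabla\xi$. It gives $\partial_x(yu\,\mathcal P)=y\,\partial_x(u\mathcal P)$, where $\mathcal P$ is a polynomial in the $\nabla\lambda_j$ with $j<k$. Since $\mathcal P\in\Sy$, this lies in $\bar u\Sy$.
\item The third gives $-yu\,\mathbf b\cdot\nabla\lambda_k$, plus $yu$ times an element of $\Sy$. Both lie in $\bar u\Sy$, because $y\nabla\lambda_k\in\Sy$.
\item In the fourth the bracket vanishes at $\tau=0$, so $\nabla\lambda_k$ does not appear. We get $y\nabla W$ and $W$ times elements of $\Sy$, and these lie in $\bar u\Sy$.
\end{itemize}
This proves \eqref{ind}.

Write $\Gamma$ as $x=g(t,y)$, where $g=\Lambda\log b-\rho y/\sqrt{1-\rho^2}$. Differentiating $W_y(t,g,y)=0$ shows that $\lambda_1=W_{ty}/W_{xy}=-g_t$ on $\Gamma$. So the field $\partial_t-\lambda_1\partial_x$ is tangent to $\Gamma$, and
\[
\partial_t^kg(t,y)=-\lambda_k\bigl(t,g(t,y),y\bigr).
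\]
By \eqref{ind}, these derivatives converge locally uniformly in $t$ as $y\to0$. Hence $x_0=g(\cdot,0)$ is $C^\infty$, and
\[
|\partial_t^k(g-x_0)|\le C(|g-x_0|+y)^\alpha\le Cd^\alpha\qquad\text{for every }\alpha<1 .
\]
The inequality $B'<0$ is in Proposition~\ref{C1a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(d)]
Put $v=tW_t+xW_x+yW_y-W$. This function lies in $\Sy$ and vanishes on $\Gamma$. By the homogeneity of $L$ and by \eqref{sym},
\[
Lv=tF_t+xF_x+yF_y\in\bar u\Sy .
\]
So $\partial(v/u)\in\Sy$ by Proposition~\ref{sharp}. On $\Gamma$ we have $v/u=t\lambda_1+x-h/h_x$ and $h_t=\lambda_1h_x$. Write $\delta=x_0(t)-x$. Since $\ell=h$ on $\Gamma$, it follows that $\partial(h/h_x)=O(\delta^{-\eps})$ for every $\eps>0$. With Lemma~\ref{RV} we obtain
\[
|\partial h|\le C\delta^{\mu-1-\eps},\qquad|\partial^2h|\le C\delta^{-\eps}\Bigl(\frac{h_x^2}h+|h_x|\Bigr)\le C\delta^{\mu-2-2\eps}.
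\]
As $\mu$ is continuous in $t$, this gives $h\in C^{1,\alpha}$ near the edge point whenever $\alpha\le1$ and $\alpha<\mu-1=\chi/\nu$. Conversely, $C^{1,\alpha}$ regularity and tangency would give $h\le C\delta^{1+\alpha}$. For $\alpha>\mu-1$ this contradicts Lemma~\ref{RV}.
\end{proof}

\end{document}
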